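# n interlacing conditions characterize n×n Herglotz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiffenstein characterized meromorphic $n\times n$ Herglotz functions, under growth hypotheses, by higher-order interlacing of all $2^n-1$ principal minors. We show that the $n$ coefficients of the characteristic polynomial suffice, and that this criterion holds for all Herglotz functions, meromorphic or not. We determine every finite family of homogeneous polynomials that gives such a criterion and deduce that $n$ is optimal. For meromorphic functions we also remove the growth hypotheses: the same $n$ conditions characterize Herglotz functions up to conjugation by an entire matrix function that is unitary on the real line.

## 1. Results

A holomorphic function $Q:\mathbb C_+\to\mathbb C^{n\times n}$ is *Herglotz* if $\operatorname{Im}Q=(Q-Q^*)/2i\ge0$. Put $Q^\#(z)=Q(\bar z)^*$. Let $\mathcal R_n$ be the set of $n\times n$ meromorphic functions on $\mathbb C$ that satisfy $Q=Q^\#$ and have only real poles.

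Let $\mathcal P_d$ be the set of products of $d$ scalar Herglotz functions. Taking logarithms shows that
$$f\in\mathcal P_d\iff f=q^d\text{ with }q\text{ Herglotz}\iff f\equiv0\ \text{ or }\ f=e^u\text{ with }0\le\operatorname{Im}u\le d\pi .$$
By Montel's theorem, $\mathcal P_d$ is closed under locally uniform limits.

A nonzero $f\in\mathcal R_1$ is *$d$-interlacing* if its zeros are real and, in every bounded interval, its numbers of zeros and poles, counted with multiplicity, differ by at most $d$. We say that $f$ satisfies $(I_d)$ if the following hold:

- $f$ is $d$-interlacing;
- if $f$ has poles of order $d$, then $\lim_{z\to x}(x-z)^df(z)>0$ at one such pole $x$;
- $\lim_{y\to\infty}f(iy)/(iy)^d\ge0$.

### What was known

For $n=1$, the description of meromorphic Herglotz functions by interlacing is classical [Le, Ch. VII]. For rational matrix functions, Zhan [Z] gives criteria using partial fractions and block Hankel matrices. The best interlacing criterion for matrix functions that I know of is the following.

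**Theorem (Reiffenstein [R, Theorems 3.4 and 4.3]).** *Let $Q\in\mathcal R_n$ be of bounded type in $\mathbb C_+$, with $\|Q(iy)\|=O(y)$ as $y\to\infty$. Then $Q$ is Herglotz if and only if each of its $2^n-1$ principal minors belongs to $\mathcal P_d$ or satisfies $(I_d)$, where $d$ is the order of the minor.*

No minor can be dropped from this list. On an index set of size $d$, take $A=I_d-c\mathbf 1\mathbf 1^T$ with $(d-1)c<1<dc$, and extend $A$ by zeros. Then $Q(z)=zA$ fails only the condition for that index set.

### What is new

Define $e_k$ by
$$\det(M+tI)=\sum_{k=0}^n e_k(M)\,t^{n-k}.$$
Thus $e_k$ is the sum of the principal minors of order $k$.

Call $Q$ *admissible* if its entries lie in the Smirnov class $N^+$ of $\mathbb C_+$ and $\operatorname{Im}Q(x+i0)\ge0$ for almost every $x$. Every Herglotz function is admissible. So is every function satisfying Reiffenstein's hypotheses, by (T2) below.

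**Theorem 1.** *A holomorphic function $Q:\mathbb C_+\to\mathbb C^{n\times n}$ is Herglotz if and only if it is admissible and*
$$e_k(Q)\in\mathcal P_k,\qquad k=1,\dots,n. \tag{1}$$
*If $Q$ is Herglotz and nonconstant, there are even scalar Herglotz functions $q_1,\dots,q_n$ with $e_k(Q)=q_1\cdots q_k$ for every $k$.*

The representing measure is arbitrary here; it may have absolutely continuous and singular continuous parts. For meromorphic $Q$, the last assertion gives ordinary interlacing for the consecutive quotients of the nonzero $e_k(Q)$.

The next theorem finds all criteria of this kind.

**Theorem 2.** *Let $p_1,\dots,p_r$ be nonzero homogeneous polynomials on $\mathbb C^{n\times n}$, of degrees $d_j\ge1$. The following are equivalent.*

- **(a)** *An admissible $Q$ is Herglotz if and only if $p_j(Q)\in\mathcal P_{d_j}$ for all $j$.*
- **(b)** *The equivalence in (a) holds for all $Q(z)=A+zB+z^{-1}C$ with $A,B,C$ Hermitian.*
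- **(c)** *No $p_j$ vanishes at a matrix with positive definite imaginary part, and a Hermitian matrix $A$ is positive semidefinite if and only if $p_j(A)\ge0$ for all $j$.*

*These conditions force $r\ge n$. They hold for $e_1,\dots,e_n$ and for the family of all principal minors.*

In terms of zeros and poles we obtain the following.

**Corollary 3.** *Let $Q\in\mathcal R_n$ be of bounded type in $\mathbb C_+$, with*
$$\limsup_{y\to\infty}y^{-1}\log\|Q(iy)\|\le0. \tag{2}$$
*Let $p_1,\dots,p_r$ satisfy (c), for example $p_k=e_k$. Then $Q$ is Herglotz if and only if each $p_j(Q)$ belongs to $\mathcal P_{d_j}$ or satisfies $(I_{d_j})$. In that case every nonzero $p_j(Q)$ has both properties.*

Choosing the principal minors recovers Reiffenstein's criterion under a weaker growth assumption.

Finally, we drop all growth assumptions. A *gauge* is an entire matrix function $U$ with $U^\#U=I$, that is, one which is unitary on $\mathbb R$.

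**Theorem 4.** *Let $Q\in\mathcal R_n$ be arbitrary.*

- **(a)** *Condition (1) holds if and only if $U^{-1}QU$ is Herglotz for some gauge $U$.*
- **(b)** *Every principal minor of $Q$ lies in $\mathcal P_d$, where $d$ is its order, if and only if $U^{-1}QU$ is Herglotz for some diagonal gauge $U$.*

For $a>0$, the function
$$\begin{pmatrix}z&e^{iaz}\\e^{-iaz}&z\end{pmatrix}$$
is of bounded type and has principal minors $z,\ z,\ z^2-1$, but it is not Herglotz. So the gauge cannot be omitted, and the $0$ in (2) cannot be replaced by any positive number.

We also get a matrix Hermite–Biehler theorem without growth conditions; compare [R, §5]. Recall that $[E_-,E_+]$ is a *de Branges matrix* if $\det E_+\not\equiv0$ and $E_+^{-1}E_-$ is inner in $\mathbb C_+$.

**Corollary 5.** *Let $A,B$ be entire $n\times n$ functions with $AB^\#=BA^\#$ and $\det B$ zero-free in $\mathbb C_+$. Write $\det(A+tB)=\sum_kc_kt^{n-k}$. Then $[(A-iB)U,(A+iB)U]$ is a de Branges matrix for some gauge $U$ if and only if $c_k/c_0\in\mathcal P_k$ for $k=1,\dots,n$.*

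## 2. Tools

We identify $\mathbb C_+$ with the unit disc through $\zeta=(z-i)/(z+i)$. Normalized Lebesgue measure $m$ on the circle corresponds to $dx/(\pi(1+x^2))$. The spaces $L^p$ and $H^2$ refer to $m$. For a finite measure $\mu$ on the circle, put
$$S\mu(\zeta)=i\int\frac{\xi+\zeta}{\xi-\zeta}\,d\mu(\xi).$$

We use the following published results.

**(T1) Smirnov class** [D, RR]. The algebra $N^+$ contains all Herglotz functions, all outer functions and their reciprocals. For real $\phi\in L^1$ there is an outer function of boundary modulus $e^\phi$. A nonzero $f\in N^+$ satisfies $\log|f|\in L^1$ and
$$\int\log^+|f(\tau\xi)|\,dm(\xi)\le\int\log^+|f|\,dm\qquad(0<\tau<1).$$
We have $N^+\cap L^2=H^2$ and $N^+\cap L^\infty=H^\infty$. A holomorphic function bounded by a polynomial in the moduli of $N^+$ functions is in $N^+$. Every scalar Herglotz function satisfies Kolmogorov's estimate $m(|q|>t)\le c_q/t$.

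**(T2) Canonical factorization** [RR]. Let $f\not\equiv0$ be meromorphic on $\mathbb C$, and holomorphic and of bounded type in $\mathbb C_+$. Then $f=e^{iaz}bO$, with $b$ a Blaschke product, $O$ outer, and $-a=\limsup_{y\to\infty}y^{-1}\log|f(iy)|$. Moreover, $f\in N^+$ if and only if $a\ge0$.

**(T3) Poltoratski's theorem** [P]. Let $\rho$ be a finite positive measure with singular part $\rho_s$, and let $w\in L^1(\rho)$. For $\rho_s$-almost every $\xi$, as $\tau\uparrow1$,
$$|S\rho(\tau\xi)|\to\infty,\qquad \frac{S(w\rho)(\tau\xi)}{S\rho(\tau\xi)}\to w(\xi).$$
This is usually stated for the Cauchy integral, which differs from $S\rho/2i$ by a constant.

**(T4) Scalar interlacing** [R, Theorem 3.3]. If $f\in\mathcal R_1$ is $d$-interlacing and of bounded type in $\mathbb C_+$, then $f\in\mathcal P_d$ or $-f\in\mathcal P_d$.

**(T5) Beurling–Lax–Halmos theorem** [H]. Let $\mathcal H\subset L^2(\mathbb C^n)$ be a nonzero closed subspace with $\zeta\mathcal H\subset\mathcal H$ and $\bigcap_k\zeta^k\mathcal H=\{0\}$. Then $\mathcal H=UH^2(\mathbb C^{n'})$, where $n'\le n$ and $U$ is a measurable $n\times n'$ function that is isometric almost everywhere.

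**(T6) Carleman's theorem** [C]. For continuous $\phi:\mathbb R\to\mathbb C$ and $\varepsilon:\mathbb R\to(0,\infty)$, there is an entire $f$ with $|f-\phi|<\varepsilon$ on $\mathbb R$.

**(T7) Riemann surfaces** [Fo, §8], [Fl], [Gu]. Let $\mathcal O$ and $\mathcal M$ denote the entire and the meromorphic functions on $\mathbb C$. For a monic irreducible $\psi\in\mathcal M[t]$, the field $\mathcal M[t]/(\psi)$ is the field $\mathcal M(X)$ of meromorphic functions on a connected Riemann surface $X$, which is a proper branched cover of $\mathbb C$ of degree $\deg\psi$. Since $X$ is noncompact, $\mathcal O(X)$ is a Bézout domain with fraction field $\mathcal M(X)$. In particular, finitely generated torsion-free $\mathcal O(X)$-modules are free.

## 3. Proofs of Theorems 1 and 2 and Corollary 3

The first lemma is standard in Gårding's theory of hyperbolic polynomials [Gå].

**Lemma 6.** *Let $p$ be homogeneous of degree $d\ge1$, nonnegative on positive semidefinite matrices, and zero-free on $\mathcal T=\{M:\operatorname{Im}M>0\}$.*

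1. *If $Q$ is Herglotz, then $p(Q)\in\mathcal P_d$.*
2. *If $A=A^*$, $B\ge0$ and $p(A+iB)=0$, then $p(A)=p(B)=0$.*

*Proof.* Let $A=A^*$ and $B>0$. Since $p(iB)\neq0$, we have $p(B)>0$. For nonreal $t$, the matrix $A+tB$ lies in $\pm\mathcal T$. Hence $t\mapsto p(A+tB)$ has only real zeros, and
$$p(sA+tB)=p(B)\prod_{j=1}^d(t+s\lambda_j),\qquad\lambda_j\in\mathbb R .$$

On the convex set $\mathcal T$, choose the branch of $\log p$ with imaginary part $d\pi/2$ on $\{iB:B>0\}$. Letting $s$ run from $0$ to $1$ gives
$$\operatorname{Im}\log p(A+iB)=\sum_j\arg(i+\lambda_j)\in(0,d\pi).$$
Thus $p(Q+i\varepsilon I)\in\mathcal P_d$, and part 1 follows as $\varepsilon\downarrow0$.

In part 2, the polynomials $t\mapsto p(A+t(B+\varepsilon I))$ have no nonreal zeros, while their limit vanishes at $t=i$. By Hurwitz's theorem $p(A+tB)\equiv0$. The coefficients of $t^0$ and $t^d$ are $p(A)$ and $p(B)$. ∎

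The next lemma is a variant of a theorem of Aleksandrov [A] (see also [S]). We assume a sign condition on $\operatorname{Im}f$ in place of its integrability.

**Lemma 7.** *Let $f\in N^+$ satisfy $\operatorname{Im}f\ge0$ almost everywhere on the circle, and $m(|f|>t)\le c/t$ for all $t>0$. Then $\operatorname{Im}f$ is the Poisson integral of a finite real measure.*

*Proof.* Put $g(w)=1+iw-w^2$. Near $0$ we have $\log g(w)=iw-w^2/2+O(w^3)$. So, with $v=\operatorname{Im}w$,
$$\log|g(w)|=-v(1-v)-\tfrac12|w|^2+O(|w|^3). \tag{3}$$
Fix $\varepsilon>0$ such that $|g(w)|\le1$ whenever $v\ge0$ and $|w|\le\varepsilon$. For all $w$ we have $|g(w)|\le(1+|w|)^2$.

For $R>0$, apply (T1) to $g(f/R)$:
$$\begin{aligned}
\int\log^+|g(f(\tau\xi)/R)|\,dm&\le2\int_{\{|f|>\varepsilon R\}}\log(1+|f|/R)\,dm\\
&\le\frac{2c}{R}\left(\frac{\log(1+\varepsilon)}{\varepsilon}+\int_\varepsilon^\infty\frac{ds}{s(1+s)}\right)=\frac{c'}R .
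\end{aligned}$$
Multiply by $R$ and let $R\to\infty$. By (3) and Fatou's lemma, $\int(\operatorname{Im}f(\tau\xi))^-\,dm\le c'$. The mean value property then gives
$$\int|\operatorname{Im}f(\tau\xi)|\,dm\le\operatorname{Im}f(0)+2c'$$
for all $\tau<1$. A harmonic function with bounded $L^1$ means is the Poisson integral of a finite measure. ∎

**Proposition 8.** *Let $p_1,\dots,p_r$ satisfy (c). Let $Q$ be admissible, and suppose $p_j(Q)=\sigma_jq_j^{d_j}$ with $q_j$ Herglotz and $\sigma_j=\pm1$. Then $Q=C+S\mu$, where $C=C^*$ and $\mu$ is a finite Hermitian matrix measure. If all $\sigma_j=1$, then $\mu\ge0$, so $Q$ is Herglotz.*

*Proof.* Suppose that all $p_j$ vanish at $A+iB$, where $A=A^*$ and $B\ge0$. By Lemma 6 they all vanish at $\pm A$ and $\pm B$. By (c) these four matrices are positive semidefinite, so $A=B=0$. Compactness and homogeneity therefore give a constant $c$ with
$$\|M\|\le c\max_j|p_j(M)|^{1/d_j}\qquad\text{whenever }\operatorname{Im}M\ge0 .$$

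Hence $\|Q\|\le c\max_j|q_j|$ almost everywhere on the boundary. By Kolmogorov's estimate, Lemma 7 applies to $v^*Qv$ for every $v\in\mathbb C^n$. Polarization gives $Q=C+S\mu$. By Fatou's theorem, the absolutely continuous part of $\mu$ is $\operatorname{Im}Q\,dm\ge0$.

Now let all $\sigma_j=1$. Write $q_j=a_j+S\nu_j$ with $a_j\in\mathbb R$ and $\nu_j\ge0$. Put
$$\rho=m+\sum_{k,l}|\mu_{kl}|+\sum_j\nu_j,\qquad \mu=W\rho,\qquad\nu_j=w_j\rho ,$$
where $W=W^*$ and $w_j\ge0$. By (T3), at $\rho_s$-almost every point we have the radial limits $Q/S\rho\to W$ and $q_j/S\rho\to w_j$.

Dividing the identity $p_j(Q)=q_j^{d_j}$ by $(S\rho)^{d_j}$ and passing to the limit yields
$$p_j(W)=w_j^{d_j}\ge0\qquad\rho_s\text{-almost everywhere}.$$
By (c), $W\ge0$ almost everywhere with respect to $\rho_s$. So the singular part $W\rho_s$ of $\mu$ is nonnegative too. ∎

**Lemma 9.** *Let $1\le k\le n$.*

1. *If $\operatorname{Im}M>0$, then $e_k(M)\ne0$.*
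2. *If $\operatorname{Im}M\ge0$, $\operatorname{Im}\operatorname{tr}M>0$ and $e_k(M)\neq0$, then $\operatorname{Im}\big(e_{k-1}(M)/e_k(M)\big)<0$.*

*Proof.* Let $\varphi$ be the $(n-k)$-th derivative of $t\mapsto\det(M+tI)$, with zeros $t_1,\dots,t_k$. Then $\varphi(0)=(n-k)!\,e_k(M)$. By the Gauss–Lucas theorem, the $t_j$ lie in the open lower half-plane in case 1, which proves that case.

In case 2 they lie in the closed lower half-plane. Their mean is $-\operatorname{tr}M/n$, so they are not all real. Hence
$$(n-k+1)\frac{e_{k-1}(M)}{e_k(M)}=\frac{\varphi'(0)}{\varphi(0)}=-\sum_j\frac1{t_j}$$
has negative imaginary part. ∎

### Proof of Theorem 2

The implication (c)⇒(a) follows from Lemma 6 and Proposition 8. The implication (a)⇒(b) is immediate.

*(b)⇒(c).* For Hermitian $B$, the function $zB$ is Herglotz exactly when $B\ge0$. Also, $\alpha z^d\in\mathcal P_d$ exactly when $\alpha\ge0$. This proves the second half of (c).

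Next, let $A=A^*$ and $B>0$, and fix $j$. A nonzero polynomial cannot vanish on an open set of Hermitian matrices. So there is a Hermitian $C$ with $-B\le C\le B$ and $p_j(A+C)\ne0$. The function
$$Q(z)=A+\frac z2(B+C)-\frac1{2z}(B-C)$$
is Herglotz, with $Q(1)=A+C$ and $Q(i)=A+iB$. Thus $p_j(Q)$ is a nonzero element of $\mathcal P_{d_j}$, and so it has no zeros in $\mathbb C_+$. Hence $p_j(A+iB)\ne0$.

*The bound $r\ge n$.* We use the argument of Grötschel and Henk [GH] for polyhedra. The $p_j$ are real on positive definite matrices, hence on all Hermitian matrices. On real diagonal matrices, the inequalities $p_j\ge0$ define the orthant $[0,\infty)^n$.

Let $L_k\subset\mathbb R^n$ be the span of the first $k$ coordinate vectors, and let $J_k=\{j:p_j|_{L_k}\equiv0\}$. Then $J_n\subset\dots\subset J_0$. Suppose that $J_k=J_{k-1}$. Choose $x\in L_{k-1}\cap[0,\infty)^n$ with $p_j(x)>0$ for all $j\notin J_{k-1}$. Making the $k$-th coordinate of $x$ slightly negative preserves all the inequalities $p_j\ge0$, which is a contradiction. So all $n$ inclusions are strict, and $r\ge n$.

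*The two families.* The $e_k$ are zero-free on $\mathcal T$ by Lemma 9, and nonnegative on positive semidefinite matrices. If $A=A^*$ and all $e_k(A)\ge0$, then $\det(A+tI)>0$ for $t>0$, so $A\ge0$.

For the principal minors, use Sylvester's criterion and the fact that principal submatrices of a matrix in $\mathcal T$ are invertible. ∎

### Proof of Theorem 1

The equivalence is contained in Theorem 2. Let $Q$ be Herglotz and nonconstant. Then $\operatorname{Im}\operatorname{tr}Q>0$ on $\mathbb C_+$ by the minimum principle.

Let $l$ be the largest index with $e_l(Q)\not\equiv0$. Since $e_l(Q)\in\mathcal P_l$, it is zero-free in $\mathbb C_+$. Apply Lemma 9 successively for $k=l,l-1,\dots,1$. It shows that $e_{k-1}(Q)$ is zero-free and that $q_k=e_k(Q)/e_{k-1}(Q)$ is Herglotz. For $k>l$, put $q_k=0$. ∎

### Proof of Corollary 3

First let $f=q^d\in\mathcal P_d\cap\mathcal R_1$. The integral representation of $q$ gives $\lim_{y\downarrow0}(-iy)q(x+iy)\ge0$ and $\lim_{y\to\infty}q(iy)/(iy)\ge0$. Hence
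$$\lim_{z\to x}(x-z)^df(z)\ge0\quad(x\in\mathbb R),\qquad\lim_{y\to\infty}\frac{f(iy)}{(iy)^d}\ge0. \tag{4}$$
If $f\not\equiv0$, its boundary argument is a step function with values in $[0,d\pi]$. It falls by $k\pi$ at a zero of order $k$ and rises by $k\pi$ at a pole of order $k$. So $f$ satisfies $(I_d)$. With Theorem 2, this proves necessity and the last assertion.

Conversely, suppose that each $f_j=p_j(Q)$ lies in $\mathcal P_{d_j}$ or satisfies $(I_{d_j})$. By (T2), $Q$ is admissible. By (T4), $f_j$ or $-f_j$ lies in $\mathcal P_{d_j}$. Proposition 8 gives $Q=C+S\mu$.

By Stieltjes inversion, $\mu$ is carried by $\infty$ and the poles $x$ of $Q$. Thus
$$Q(z)=C+Dz+\sum_xA_x\Big(\frac1{x-z}-\frac x{1+x^2}\Big),\qquad\sum_x\frac{\|A_x\|}{1+x^2}<\infty,$$
with Hermitian coefficients. By homogeneity,
$$p_j(A_x)=\lim_{z\to x}(x-z)^{d_j}f_j(z),\qquad p_j(D)=\lim_{y\to\infty}\frac{f_j(iy)}{(iy)^{d_j}}.$$

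If $f_j\in\mathcal P_{d_j}$, these numbers are nonnegative by (4). Otherwise $-f_j\in\mathcal P_{d_j}$ and $f_j$ satisfies $(I_{d_j})$. Then (4) gives $p_j(A_x)\le0$ for all $x$, so $(I_{d_j})$ excludes poles of order $d_j$. Hence all $p_j(A_x)=0$. Condition $(I_{d_j})$ also gives $p_j(D)\ge0$.

By (c), $D\ge0$ and all $A_x\ge0$. So $Q$ is Herglotz. ∎

## 4. Removing the growth hypotheses

In both parts of Theorem 4, the "if" direction follows from Theorem 2, because the polynomials concerned are invariant under the relevant conjugations.

For the converse it suffices to find a gauge $U$, diagonal in part (b), such that
$$U^{-1}QU\text{ has entries in }N^+. \tag{5}$$
Indeed, $U^{-1}QU\in\mathcal R_n$ is then admissible, and Theorem 2 applies to it.

**Lemma 10.** *Let $U$ be holomorphic and invertible on $\mathbb C_+$, with unitary boundary values almost everywhere. Suppose that each entry of $U$ and of $U^{-1}$ is a finite sum of products $af$ with $a\in\mathcal M$ and $f\in N^+$. Then $U$ extends to a gauge.*

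*Proof.* Fix $x_0\in\mathbb R$. Choose a disc $D$ centred at $x_0$ whose closure contains no pole of the factors $a$ other than $x_0$. Choose its radius so that $U^{\pm1}$ have finite nontangential limits at both ends of the real diameter.

Each $a$ is a power of $(z-x_0)^{-1}\in N^+$ times a bounded holomorphic function on $D$. So the entries of $U^{\pm1}$ lie in the Smirnov class of the half-disc $D\cap\mathbb C_+$. They are bounded on the semicircle and essentially bounded on the diameter. Hence they are bounded on the half-disc.

The function $(U^\#)^{-1}$ is holomorphic in $\mathbb C_-$ and bounded on $D\cap\mathbb C_-$. It has the same boundary values as $U$ almost everywhere. By Morera's theorem it continues $U$ across the diameter. ∎

The next lemma treats a matrix as a module over a Bézout ring of holomorphic functions, as in Guralnick's work on holomorphic similarity [Gu].

**Lemma 11.** *Let $T,T'$ be entire matrices that are similar over $\mathcal M$. Suppose that their minimal polynomial $\psi\in\mathcal M[t]$ is squarefree, with discriminant $\Delta$. Then there is $G\in GL_n(\mathcal M)$ such that $TG=GT'$ and both $\Delta G$ and $\Delta G^{-1}$ are entire.*

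*Proof.* Factor $\psi=\prod_j\psi_j$ into monic irreducibles. By (T7),
$$\mathcal A:=\mathcal M[t]/(\psi)=\prod_j\mathcal M(X_j).$$
Put $\mathcal B=\prod_j\mathcal O(X_j)$. The values of $t$ on $X_j$ are eigenvalues of $T$, hence locally bounded. So $t\in\mathcal B$.

For $b\in\mathcal B$, the trace $\operatorname{Tr}_{\mathcal A/\mathcal M}b$ is the sum of the values of $b$ over a fibre, and is therefore entire. Write $b=\sum_{i<s}b_it^i$, where $s=\deg\psi$ and $b_i\in\mathcal M$. The linear system
$$\sum_{i<s} b_i\operatorname{Tr}(t^{i+k})=\operatorname{Tr}(bt^k),\qquad0\le k<s,$$
has entire coefficients and determinant $\Delta$. By Cramer's rule, all $\Delta b_i$ are entire.

Let $\mathcal A$ act on $\mathcal M^n$ through $t\mapsto T$, and let $L$ be the $\mathcal B$-module generated by the standard basis. By the preceding paragraph,
$$\mathcal O^n\subset L\subset\Delta^{-1}\mathcal O^n. \tag{6}$$
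We have $L=\bigoplus_jL_j$, where $L_j$ is a finitely generated torsion-free $\mathcal O(X_j)$-module. By (T7), $L_j$ is free. Its rank is the dimension of $\ker\psi_j(T)$ over $\mathcal M(X_j)$.

The module $L'$ built in the same way from $T'$ has the same ranks. Hence there is a $\mathcal B$-isomorphism $L'\to L$. It extends to an $\mathcal M$-linear automorphism $G$ of $\mathcal M^n$ with $TG=GT'$. By (6) for $L$ and $L'$, both $\Delta G$ and $\Delta G^{-1}$ are entire. ∎

### Proof of Theorem 4(a)

Assume (1), so that all $e_k(Q)$ lie in $N^+$. For an invertible matrix $M$, put
$$\ell(M)=\log\max(\|M\|,\|M^{-1}\|).$$
Then $0\le\ell(MM')\le\ell(M)+\ell(M')$.

**Step 1: a model with entries in $N^+$.** Every eigenvalue of $Q(z)$ has modulus at most $1+\sum_k|e_k(Q(z))|$. Consider a monic divisor in $\mathcal M[t]$ of $\det(tI-Q)$. Off a discrete set, its coefficients are, up to sign, elementary symmetric functions of some of these eigenvalues. So they have poles only at poles of $Q$, and they lie in $N^+$ by (T1).

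In particular, the rational canonical form $K$ of $Q$ over $\mathcal M$ has entries in $N^+$ and only real poles.

The minimal polynomial $\psi$ of $Q$ is squarefree. Indeed, let $\psi_0$ be the product of its distinct irreducible factors. Then $\psi_0(Q)$ is nilpotent. It is also normal at real points other than poles, so it vanishes.

Let $s=\deg\psi$, and let $\delta$ be the discriminant of $\psi$, with $\delta=1$ if $s=1$. Then $\delta\in N^+$ and $\delta\not\equiv0$.

Choose an entire function $\beta$ with only real zeros such that $\beta Q$ and $\beta K$ are entire. Apply Lemma 11 to these two matrices, with $\Delta=\beta^{s(s-1)}\delta$. We obtain $G\in GL_n(\mathcal M)$ such that
$$QG=GK,\qquad\delta G\text{ and }\delta G^{-1}\text{ are holomorphic in }\mathbb C_+. \tag{7}$$

**Step 2: we can arrange that $\ell(G)\in L^1(m)$.** Choose an $\mathcal M$-basis $Z_1,\dots,Z_\nu$ of the meromorphic matrices commuting with $Q$. After clearing denominators, the $Z_i$ are entire. Outside a closed discrete set $\Sigma\subset\mathbb R$, the following hold:

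- $Q(x)$ and $G(x)^{\pm1}$ are finite, and $\delta(x)\ne0$;
- the $Z_i(x)$ form a basis of the commutant of $Q(x)$.

The second property holds because the family $(Z_i)$ and the map $Z\mapsto QZ-ZQ$ have their generic ranks off a discrete set.

For $x\in\mathbb R\setminus\Sigma$, let $\lambda_1<\dots<\lambda_s$ be the distinct eigenvalues of $Q(x)$, with orthogonal spectral projections $P_1,\dots,P_s$. Define continuous functions on $\mathbb R\setminus\Sigma$ by
$$W=\sum_jP_jGG^*P_j,\qquad\Phi=-\tfrac12\log W,\qquad Y=e^\Phi G .$$
The matrices $W$ and $\Phi$ commute with $Q$. Since $e^{-2\ell(G)}I\le W\le e^{2\ell(G)}I$, we have $\|\Phi\|\le\ell(G)$. The singularities of $\ell(G)$ are logarithmic, so $\|\Phi\|$ is locally integrable on $\mathbb R$.

We claim that $\ell(Y)\in L^1(m)$. By construction $P_jYY^*P_j=P_j$, so $\|Y^*P_j\|=1$ and $\|Y\|\le s$. Since $Y^{-1}QY=K$,
$$E_j:=Y^{-1}P_jY=\prod_{i\ne j}\frac{K-\lambda_iI}{\lambda_j-\lambda_i}.$$
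Put $\Lambda=1+2\|K\|$. It bounds every $\|K-\lambda_iI\|$ and every $|\lambda_i-\lambda_k|$. Since $|\delta|=\prod_{i\neq k}|\lambda_i-\lambda_k|$, we get $\|E_j\|\le\Lambda^{s(s-1)}/|\delta|$. Moreover,
$$Y^{-1}P_j=Y^{-1}P_jYY^*P_j=E_jY^*P_j.$$
Summing over $j$ gives $\|Y^{-1}\|\le s\Lambda^{s(s-1)}/|\delta|$. The claim follows from (T1).

We now approximate $\Phi$ by an entire matrix commuting with $Q$. Choose a continuous $\chi:\mathbb R\to[0,1]$ that vanishes near $\Sigma$ and satisfies
$$\int_{\mathbb R}(1-\chi)\|\Phi\|\,dx<\infty.$$
Then $\chi\Phi=\sum_i\phi_iZ_i$ with all $\phi_i$ continuous on $\mathbb R$. By (T6), we can choose entire $f_i$ so close to $\phi_i$ that $Z=\sum_if_iZ_i$ satisfies
$$\|Z-\chi\Phi\|\le\tfrac16e^{-2\|\chi\Phi\|}\quad\text{on }\mathbb R.$$
The inequality $\|e^M-e^{M'}\|\le\|M-M'\|e^{\|M'\|+\|M-M'\|}$ then gives $\|e^Ze^{-\chi\Phi}-I\|\le\frac12$. From the factorization
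$$e^ZG=(e^Ze^{-\chi\Phi})\,e^{-(1-\chi)\Phi}\,Y$$
we obtain
$$\ell(e^ZG)\le\log2+(1-\chi)\|\Phi\|+\ell(Y)\in L^1(m).$$
The matrices $e^{\pm Z}$ are entire and commute with $Q$. So we may replace $G$ by $e^ZG$ without affecting (7).

**Step 3: construction of the gauge.** Put $F=\delta G^{-1}$. Then $F$ and $\delta^2F^{-1}$ are holomorphic in $\mathbb C_+$, $FQ=KF$, and $\ell(F)\in L^1(m)$.

On $\mathbb R$ we have $\|Q\|\le\|K\|$, since $Q$ is Hermitian and has the same eigenvalues as $K$. Hence there is an outer function $\omega$ with
$$|\omega|^{-1}=1+\|F\|+\|\delta^2F^{-1}\|+\|Q\|\quad\text{almost everywhere on }\mathbb R.$$

Let $\mathcal H$ be the space of holomorphic $h:\mathbb C_+\to\mathbb C^n$ such that $Fh$ has entries in $N^+$ and the boundary values of $h$ lie in $L^2$. These boundary values exist and determine $h$, because the same is true for $Fh$. We regard $\mathcal H$ as a subspace of $L^2(\mathbb C^n)$ and check three properties.

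*$\mathcal H$ is closed.* For $h\in\mathcal H$ we have $\omega Fh\in H^2$, with norm at most $\|h\|_{L^2}$. If $h_j\in\mathcal H$ and $h_j\to h_*$ in $L^2$, then $\omega Fh_j$ converges in $H^2$ to some $f$. So $h_j$ converges uniformly on circles in $\mathbb C_+$ that avoid the zeros of $\det F$. By the maximum principle, it converges locally uniformly in $\mathbb C_+$. The limit $h$ satisfies $Fh=f/\omega\in N^+$ and has boundary values $h_*$.

*$\zeta\mathcal H\subset\mathcal H$ and $\bigcap_k\zeta^k\mathcal H=\{0\}$.* The inclusion is clear. An element of the intersection vanishes to infinite order at $z=i$.

*Evaluation at any $z_0\in\mathbb C_+$ maps $\mathcal H$ onto $\mathbb C^n$.* Let $c\in\mathbb C^n$ and $\zeta_0=\zeta(z_0)$. Let $k\ge0$ be the order of $\delta^2$ at $z_0$. Consider
$$h=\omega\,\delta^2(\zeta-\zeta_0)^{-k}F^{-1}v(\zeta),$$
where $v$ is a vector polynomial. The scalar factor is holomorphic and nonzero at $z_0$. So we can choose $v$ such that $Fh-Fc$ vanishes to order at least $k+1$ at $z_0$. Since $F^{-1}$ has a pole of order at most $k$ there, $h$ is holomorphic at $z_0$ and $h(z_0)=c$. Also, $h$ is holomorphic elsewhere in $\mathbb C_+$, its boundary values are bounded, and $Fh\in N^+$. Thus $h\in\mathcal H$.

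By (T5), $\mathcal H=UH^2(\mathbb C^{n'})$. The columns of $U$ belong to $\mathcal H$, so $U$ is holomorphic in $\mathbb C_+$. A boundary identity $h=Uf$, with $h\in\mathcal H$ and $f\in H^2$, persists in $\mathbb C_+$, because $Fh$ and $FUf$ lie in $N^+$. Surjectivity of evaluation therefore shows that $n'=n$ and that $U$ is invertible throughout $\mathbb C_+$. Its boundary values are unitary.

The columns of $\omega\delta^2F^{-1}$ belong to $\mathcal H$, so $\omega\delta^2F^{-1}=UV$ with $V\in H^2$. The formulas
$$U=F^{-1}(FU),\qquad U^{-1}=(\omega^{-1}V)(\delta^{-2}F)$$
show that Lemma 10 applies. Hence $U$ is a gauge.

Finally, $\omega QU$ is holomorphic in $\mathbb C_+$ and has bounded boundary values, and
$$F\,\omega QU=\omega K\,FU\in N^+.$$
So the columns of $\omega QU$ lie in $\mathcal H=UH^2$. Therefore $\omega U^{-1}QU\in H^2$. Since $\omega$ is outer, (5) follows. ∎

### Proof of Theorem 4(b)

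We use the usual shortest-path potentials. Suppose a finite directed graph has real edge weights $a_{kl}$, and every directed cycle has nonnegative weight. Then there are real numbers $t_k$ with
$$a_{kl}-t_k+t_l\ge0\quad\text{on every edge}. \tag{8}$$
One takes for $t_k$ the least weight of a walk starting at $k$, the empty walk included.

**Step 1: cycle products lie in $N^+$.** For a cycle $\gamma=(i_1,\dots,i_d)$ of $d\ge1$ distinct indices, put
$$M_\gamma=M_{i_1i_2}\cdots M_{i_di_1},\qquad \kappa(M)=\max_\gamma|M_\gamma|^{1/|\gamma|}.$$
Writing $M[J]$ for the principal submatrices, we claim that
$$\kappa(M)\le c_n\max_J|\det M[J]|^{1/|J|}. \tag{9}$$
(Compare [LS] for the relation between cycle products and principal minors.)

Both sides are homogeneous of degree one and invariant under diagonal similarity. So assume $\kappa(M)=1$. By (8), with $a_{kl}=-\log|M_{kl}|$ on the nonzero entries, we may also assume that all $|M_{kl}|\le1$. These conditions define a compact set.

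For $M$ in this set, take a shortest cycle $\gamma$ with $M_\gamma\neq0$, and let $J$ be its vertex set. Any further nonzero entry of $M[J]$ would produce a shorter cycle. So $\det M[J]=\pm M_\gamma\ne0$, and compactness proves (9).

The principal minors of $Q$ lie in $N^+$. By (9) and (T1), so does every $Q_\gamma$.

**Step 2: reduction to bounded type.** Join distinct indices $k,l$ if $Q_{kl}\not\equiv0$. This relation is symmetric, since $Q_{lk}=Q_{kl}^\#$.

For such a pair, $Q_{kl}Q_{kl}^\#\in N^+$. So $\log|Q_{kl}|\in L^1$, and the zeros of $Q_{kl}$ in $\mathbb C_+$ satisfy the Blaschke condition. Let $b$ be their Blaschke product, which is meromorphic on $\mathbb C$. Let $O$ be outer with $|O|=|Q_{kl}|$ on $\mathbb R$. By Lemma 10, $u_{kl}=Q_{kl}/(bO)$ is a scalar gauge.

Choose a spanning forest of the graph and orient its edges. There are scalar gauges $u_1,\dots,u_n$ with $u_k/u_l=u_{kl}$ on these edges. Replace $Q$ by $(u_k^{-1}Q_{kl}u_l)_{k,l}$, which leaves all $Q_\gamma$ unchanged.

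On each edge of the forest, $Q_{kl}$ is now of bounded type. So is $Q_{lk}$, because $Q_{kl}Q_{lk}\in N^+$. Every other nonzero off-diagonal entry closes a cycle with a path in the forest. By Step 1, all entries of $Q$ are therefore of bounded type.

**Step 3: the exponential factors.** By (T2), each nonzero $Q_{kl}$ is $e^{ia_{kl}z}$ times a Blaschke product times an outer function. Since $Q_\gamma\in N^+$, the $a_{kl}$ have nonnegative sum along every cycle. With $t_k$ as in (8), all the functions $e^{-it_kz}Q_{kl}e^{it_lz}$ lie in $N^+$. Thus the original $Q$ satisfies (5) with $U=\operatorname{diag}(u_ke^{it_kz})$. ∎

### Proof of Corollary 5

The function $Q=B^{-1}A$ belongs to $\mathcal R_n$, and $e_k(Q)=c_k/c_0$. Since $Q$ is Hermitian on $\mathbb R$, we have $\det(A+iB)\not\equiv0$. For a gauge $U$ and $H=U^{-1}QU$,
$$\big((A+iB)U\big)^{-1}(A-iB)U=(H+iI)^{-1}(H-iI).$$
This function is unitary on $\mathbb R$, and it is contractive in $\mathbb C_+$ exactly when $H$ is Herglotz. Now apply Theorem 4(a). ∎
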